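\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\cok}{cok}

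\begin{document}

\title[Spinor sheaves, EPW sextics and Bridgeland moduli spaces]{Spinor sheaves on Gushel--Mukai fourfolds, EPW sextics and Bridgeland moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo--Liu--Zhang that, for a very general Gushel--Mukai fourfold $X$, the Bridgeland moduli spaces of classes $\Lambda_1$ and $\Lambda_2$ in $\Ku(X)$ are the double EPW sextics $\tY_{A^\perp}$ and $\tY_A$. A general point of either variety is a corank one quadric with a ruling, and its spinor sheaf gives the required stable object. The same construction shows that one auto-equivalence of $\Ku(X)$ induces both covering involutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double EPW sextics as Bridgeland moduli spaces}
An ordinary Gushel--Mukai (GM) fourfold is a smooth four-dimensional intersection
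\[X=\Gr(2,V_5)\cap\PP(W)\cap Q,\]
where $W\subset\bigwedge^2V_5$ is a hyperplane and $Q$ is a quadric. There are two ways to attach hyperk\"ahler fourfolds to $X$. The classical one starts from a Lagrangian subspace $A$ determined by $X$, and gives O'Grady's double EPW sextic $\tY_A$ and its dual $\tY_{A^\perp}$. The categorical one starts from the decomposition
\begin{equation}\label{sod}
\D^b(X)=\langle\Ku(X),\oh_X,\cU^\vee,\oh_X(H),\cU^\vee(H)\rangle
\end{equation}
of Kuznetsov--Perry \cite{KP18}, where $\cU$ is the tautological subbundle and $H$ is the hyperplane class. The K3 category $\Ku(X)$ has two distinguished numerical classes $\Lambda_1$ and $\Lambda_2$, of ranks $-2$ and $-4$. Perry--Pertusi--Zhao \cite{PPZ22} constructed stability conditions on $\Ku(X)$ and showed that the moduli spaces $\cM_\sigma(\Ku(X),\Lambda_i)$ are hyperk\"ahler fourfolds. For very general $X$ they proved that the first is one of $\tY_A$ and $\tY_{A^\perp}$, and left open which one.

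\subsection{Main Results}
Guo--Liu--Zhang settled this question in \cite[Theorem 1.1]{GLZ}. We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $X$ be a very general GM fourfold and let $\sigma$ be a stability condition on $\Ku(X)$. Then
\begin{enumerate}
\item $\cM_\sigma(\Ku(X),\Lambda_1)\cong\tY_{A^\perp}$.
\item $\cM_\sigma(\Ku(X),\Lambda_2)\cong\tY_A$.
\item The functor $\Phi=\bL_{\oh_X}\bL_{\cU^\vee}(-\otimes\oh_X(H))[-1]$ is an involutive auto-equivalence of $\Ku(X)$. Under the isomorphisms above it induces the covering involutions of $\tY_{A^\perp}$ and $\tY_A$.
\end{enumerate}
\end{theorem}

\begin{remark}
We require only that $X$ be non-Hodge-special and that both double EPW sextics be smooth (Definition~\ref{vg}). This includes the fourfolds treated in \cite{GLZ}. We do not need $\sigma$ to be generic, and part (3) is stated in \cite{GLZ} for $\Lambda_1$ only.
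\end{remark}

We prove (1) and (2) together. A general point $y$ of $\tY_A$ is a quadric of rank $8$ in $\PP^8$ containing $X$, with a ruling. A general point $y$ of $\tY_{A^\perp}$ is a quadric of rank $4$ in $\PP^4$ containing a surface $X\cap\Gr(2,V_4)$, with a ruling. In either case Clifford multiplication writes the equation of the quadric as a product of two $r\times r$ matrices of linear forms, with $r=8$ or $2$, and the ruling selects one of the two. Its cokernel gives a sheaf $F_y$ on $X$, and we put
\[E_y=\ker(\oh_X^{\oplus r}\to F_y).\]
This sheaf lies in $\Ku(X)$. By Schur's lemma it is simple and determines $y$, and simplicity implies stability. So $y\mapsto E_y[1]$ is a birational map to the moduli space. It is an isomorphism because the moduli space has Picard rank one. The special points $y$ never have to be examined.

The proof relies on the description of the two double covers by rulings (Proposition~\ref{rulings}), the basic properties of $\Ku(X)$ (Proposition~\ref{ku}), and the general structure theorem for its moduli spaces (Theorem~\ref{ppz}). No result of \cite{GLZ} is used.

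\subsection{Related work}
\subsubsection{Other proofs}
The proof in \cite{GLZ} projects the three types of conics on $X$ to $\Ku(X)$, computes the self-extensions of each projection, and compares the resulting morphism with the Iliev--Manivel contraction \cite{IM11} of the Hilbert scheme of conics. Part (2) is then deduced from (1) by the duality theorem for Kuznetsov components \cite{KP23}, results of Bayer--Perry \cite{BP23}, and O'Grady's computation of the periods of dual sextics \cite{OG08}. Li Bassi \cite{LB26} has extended (1) and (2), for suitable $\sigma$, to every ordinary $X$ for which the relevant cover is smooth. He specializes a Hodge isometry obtained from \cite{GLZ}, noting that for $\Lambda_2$ it can also be taken from \cite{Per19}, and applies the global Torelli theorem. The proof below needs no Hilbert scheme of conics, no duality theorem, no periods of EPW sextics and no Torelli theorem.

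\subsubsection{Sources of the method}
Our model is Mukai's example \cite{Muk84}: the spinor bundles of the quadrics through a K3 surface of degree $8$ are parametrized by a double plane. Spinor sheaves and their matrix factorizations are studied in \cite{BEH87,Ott88,Add11}, and spinor bundles are applied to GM varieties in \cite{KP23}. For $\Lambda_1$, the general sheaf $E_y$ is the one obtained from a general conic in \cite[Proposition 6.3, Lemma 8.5]{GLZ}. The stability criterion of Lemma~\ref{stab}(1) is an argument going back to Mukai, used in this form in \cite[Appendix A]{BLMS} and \cite[Proposition 4.7]{GLZ}. The functor $\Phi$ is a shift of Kuznetsov's rotation functor \cite{Kuz19}. Our contribution is to obtain both families directly from the quadrics, which reduces the comparison to linear algebra.

\subsection{Organization of the paper}
Sections~\ref{s:geometry}--\ref{s:stability} collect what we need on EPW sextics, Kuznetsov components and stability conditions. We construct the sheaves $F_y$ in Section~\ref{s:spinor} and their projections $E_y$ in Section~\ref{s:projection}. Theorem~\ref{main} is proved in Section~\ref{s:moduli}.

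\subsection{Notation and conventions}
\begin{itemize}
\item The base field is $\CC$, and $\hom$ and $\ext^j$ are the dimensions of $\Hom$ and $\Ext^j$. A sheaf is \emph{acyclic} if all its cohomology vanishes.
\item The left mutation $\bL_E(G)$ is the cone of $\RHom(E,G)\otimes E\to G$.
\item An object $E$ is \emph{simple} if $\Hom(E,E)=\CC$ and $\Ext^{<0}(E,E)=0$.
\item Stability conditions are numerical and have the support property. The space $\cM_\sigma(\Ku(X),v)$ parametrizes $\sigma$-stable objects of class $v$ and a fixed phase. Different choices of the phase are related by even shifts.
\end{itemize}

\section{Quadrics on Gushel--Mukai fourfolds and the associated EPW sextics}\label{s:geometry}

Let $X$ be an ordinary GM fourfold. We recall some facts from \cite{DK18}. We have $\operatorname{Pic}(X)=\ZZ H$, $H^4=10$ and $K_X=-2H$, and the skew form defining $W$ has rank $4$. The quadrics in $\PP(W)$ through $X$ form a six-dimensional space $V_6$. It contains $V_5$ as the space of Pl\"ucker quadrics $w\mapsto v\wedge w\wedge w$. The Lagrangian $A\subset\bigwedge^3V_6$ of $X$ defines strata
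\begin{align*}
Y_A^{k}&=\{[v]\in\PP(V_6)\mid \dim (A\cap(v\wedge\textstyle\bigwedge^2V_6))=k\},\\
Y_{A^\perp}^{k}&=\{[U_5]\in\PP(V_6^\vee)\mid\dim (A\cap\textstyle\bigwedge^3U_5)=k\}.
\end{align*}
The loci $Y_A^{\geq1}$ and $Y_{A^\perp}^{\geq1}$ are integral sextic hypersurfaces, with dense open strata $Y_A^1$ and $Y^1_{A^\perp}$. Their canonical double covers are $\tY_A$ and $\tY_{A^\perp}$, and we write $\iota$ for either covering involution. For general $X$ the loci $Y_A^{\geq3}$ and $Y_{A^\perp}^{\geq3}$ are empty, and both covers are smooth projective hyperk\"ahler fourfolds \cite{OG13}.

\begin{definition}\label{vg}
We call $X$ \emph{very general} if $Y_A^{\geq3}=Y_{A^\perp}^{\geq3}=\varnothing$ and $X$ is \emph{non-Hodge-special}, that is, every integral Hodge class in $H^4(X,\ZZ)$ is restricted from $H^4(\Gr(2,V_5),\ZZ)$.
\end{definition}

From now on $X$ is very general. Since $X$ has class $2H^2$ in $\Gr(2,V_5)$, every surface in $X$ has even degree. In particular $X$ contains no plane.

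For a subspace $V\subset V_5$ of dimension $4$ or $5$, put
\[W_V=W\cap\textstyle\bigwedge^2V,\qquad N_V=\Gr(2,V)\cap\PP(W),\qquad X_V=N_V\cap Q\subset X.\]
A skew form of rank $4$ cannot vanish on $V$, so $N_V$ is a hyperplane section of $\Gr(2,V)$. Hence $N_V$ is integral and $H^0(\oh_{N_V}(H))=W_V^\vee$. If $V=V_5$, then $X_V=X$.

If $\dim V=4$, then $N_V$ is a quadric threefold in $\PP(W_V)=\PP^4$. It does not lie in $X$, whose divisors have degree divisible by $10$. So $X_V$ is a surface cut out by a pencil of quadrics. Restriction to $W_V$ kills $V\subset V_6$ and identifies $V_6/V$ with this pencil, the line $V_5/V$ giving the equation of $N_V$.

We work over two dense open subsets $B_1$ and $B_2$ of the sextics. To each point $b$ of $B_i$ we attach a subspace $V$ and a quadratic form $q$ on $W_V$, defined up to a scalar:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
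i&B_i&b&V&q&\dim W_V\\\hline
1&Y^1_{A^\perp}\setminus\{[V_5]\}&[U_5]&U_5\cap V_5&\text{a generator of }U_5/V&5\\
2&Y^1_A\setminus\PP(V_5)&[v]&V_5&v&9
\end{array}
\]
In both cases $X_V=N_V\cap\{q=0\}$ as schemes, and the pair $(V,[q])$ determines $b$. Let $\tB_1\subset\tY_{A^\perp}$ and $\tB_2\subset\tY_A$ be the preimages of $B_1$ and $B_2$. A nonzero quadratic form of even rank has two families of maximal isotropic subspaces, which we call its \emph{rulings}.

\begin{proposition}[Iliev--Manivel, Debarre--Kuznetsov]\label{rulings}
For each $b\in B_i$ the form $q$ has corank one, and $\tB_i\to B_i$ is the \'etale double cover parametrizing the rulings of $q$.
\end{proposition}

For $i=1$ this is the description of the double dual EPW sextic in \cite[Section 4]{IM11}; see \cite[Lemma 4.7]{DK24} for arbitrary $X$. For $i=2$ see \cite[Proposition 3.13]{DK18} and \cite[Section 2]{DK20b}. Debarre and Kuznetsov state these results for the canonical double cover of a corank stratum, which is the cover by rulings by \cite[Section 3]{DK20a}.

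\section{Kuznetsov components of Gushel--Mukai fourfolds}\label{s:ku}

\begin{proposition}[{\cite[Section 2]{KP18}}]\label{ku}
The Serre functor of $\Ku(X)$ is $[2]$. The numerical Grothendieck group $\cN(\Ku(X))$ has a basis $\Lambda_1,\Lambda_2$ with $\chi(\Lambda_i,\Lambda_j)=-2\delta_{ij}$ and
\[(\operatorname{rk},c_1)(\Lambda_1)=(-2,0),\qquad(\operatorname{rk},c_1)(\Lambda_2)=(-4,2H).\]
\end{proposition}

Thus the class of an object of $\Ku(X)$ is determined by its rank and first Chern class. Put $\bL=\bL_{\oh_X}\bL_{\cU^\vee}$. This functor kills $\langle\oh_X,\cU^\vee\rangle$ and takes values in $\langle\oh_X,\cU^\vee\rangle^\perp$. The functor $\pr=\bL\circ\bL_{\oh_X(H)}\bL_{\cU^\vee(H)}$ is left adjoint to the inclusion of $\Ku(X)$.

\begin{proposition}\label{invol}
The functor $\Phi(G)=\bL(G(H))[-1]$ preserves $\Ku(X)$, and $\Phi^2\cong\mathrm{id}$ on $\Ku(X)$.
\end{proposition}

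\begin{proof}
Let $G\in\Ku(X)$. The objects $G(H)$, $\oh_X$ and $\cU^\vee$ lie in $\langle\oh_X(H),\cU^\vee(H)\rangle^\perp$, hence so does $\bL(G(H))$. This gives $\Phi(G)\in\Ku(X)$. Moving the twist past the mutations, we get $\Phi^2(G)\cong\pr(G(2H))[-2]$. For $G'\in\Ku(X)$, adjunction and Serre duality on $X$ and in $\Ku(X)$ give natural isomorphisms
\[\Hom(\Phi^2G,G')\cong\Hom(G(2H),G'[2])\cong\Hom(G',G[2])^\vee\cong\Hom(G,G').\]
We conclude by Yoneda's lemma.
\end{proof}

\section{Stability conditions on Kuznetsov components}\label{s:stability}

\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{PPZ22}}]\label{ppz}
For $i=1,2$ there is a stability condition $\sigma$ such that $\cM_\sigma(\Ku(X),\Lambda_i)$ is a smooth connected projective hyperk\"ahler fourfold. Its second cohomology is Hodge isometric to the orthogonal complement of $\Lambda_i$ in the Mukai lattice of $\Ku(X)$.
\end{theorem}

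The orthogonal complement of $\langle\Lambda_1,\Lambda_2\rangle$ in the Mukai lattice is a Tate twist of the vanishing cohomology of $X$ \cite[Proposition 4.14]{PPZ22}. It contains no nonzero Hodge class, as $X$ is non-Hodge-special. So both moduli spaces have Picard rank one.

\begin{lemma}\label{stab}
Let $\sigma$ be any stability condition on $\Ku(X)$ and let $i\in\{1,2\}$.
\begin{enumerate}
\item An object of class $\Lambda_i$ is $\sigma$-stable if and only if it is simple.
\item Two $\sigma$-stable objects $E,E'$ of class $\Lambda_i$ have the same phase if and only if $\Ext^{<0}(E,E')=\Ext^{<0}(E',E)=0$.
\end{enumerate}
Consequently $\cM_\sigma(\Ku(X),\Lambda_i)$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
The ``only if'' parts hold for any stability condition.

(1): We first recall Mukai's inequality (cf.\ \cite[Section 2]{BB17}): if $G'\to G\to G''$ is a triangle in $\Ku(X)$ with $\Hom(G',G'')=0$, then
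\begin{equation}\label{mukai}
\ext^1(G',G')+\ext^1(G'',G'')\leq\ext^1(G,G).
\end{equation}
Indeed, consider the space of morphisms from this triangle to its shift by $[1]$. It surjects onto $\Ext^1(G',G')\oplus\Ext^1(G'',G'')$ because $\Hom(G'',G'[2])=0$ by Serre duality. It injects into $\Ext^1(G,G)$ because $\Hom(G',G'')=0$.

A nonzero semistable object $G$ has nonzero class and no negative self-extensions, so
\[\ext^1(G,G)=2\hom(G,G)-\chi(G,G)\geq4.\]
The bound $\ext^1(G,G)\geq 4$ extends to every $G\neq0$, by \eqref{mukai} with $G'$ the first Harder--Narasimhan factor. A simple object $E$ of class $\Lambda_i$ has $\ext^1(E,E)=4$. So in any triangle $G'\to E\to G''$ with $\Hom(G',G'')=0$, one of the outer terms is zero. In particular $E$ is semistable. Choose a stable subobject $G_0\subset E$ of the same phase, and let $G'\subset E$ be the largest subobject whose Jordan--H\"older factors are all isomorphic to $G_0$. Then $\Hom(G',E/G')=0$, so $G'=E$. Since $\Lambda_i$ is primitive, $E=G_0$.

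(2): By Serre duality, $\Ext^j(E,E')=0$ for $j\notin\{0,1,2\}$. As $\chi(E,E')=-2$, we get $\Ext^1(E,E')\neq0$, and likewise $\Ext^1(E',E)\neq0$. So the phases differ by at most one. They also differ by an even integer, since the classes agree.
\end{proof}

\section{Spinor sheaves on Gushel--Mukai fourfolds}\label{s:spinor}

Fix $i\in\{1,2\}$ and $y\in\tB_i$. By Proposition~\ref{rulings}, the point $y$ is a pair $(V,[q])$ with a ruling of $q$. The form $q$ has rank $2m$, where $m=2$ for $i=1$ and $m=4$ for $i=2$. Put $r=2^{m-1}$ and $N=N_V$.

Write $q=x_1z_1+\dots+x_mz_m$, with $\{x_1=\dots=x_m=0\}$ in the given ruling. Let $w\in W_V$ act on $\bigwedge^\bullet\CC^m$ by
\[s\longmapsto\sum_j\big(x_j(w)\,e_j\wedge s+z_j(w)\,e_j^\vee\lrcorner\, s\big).\]
This action exchanges the even part $S^+$ and the odd part $S^-$, both of dimension $r$, and its square is $q(w)$. So it consists of two matrices of linear forms on $W_V$,
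\[\varphi\colon S^-\to S^+,\qquad\psi\colon S^+\to S^-,\qquad\varphi\psi=q\cdot\mathrm{id},\quad\psi\varphi=q\cdot\mathrm{id}.\]
Since $q$ is irreducible, $\det\varphi$ is a nonzero scalar multiple of $q^{r/2}$.

We use the following classical facts \cite{Che54}. The space $S^+\oplus S^-$ is the unique simple module over the Clifford algebra of $W_V/\ker q$. Its halves $S^+$ and $S^-$ are simple and non-isomorphic over the even Clifford algebra. They correspond to the two rulings: a maximal isotropic subspace annihilates a unique line, which lies in $S^+$ or $S^-$ according to its ruling. Hence $\varphi$ depends only on $y$, up to changes of bases, and replacing $y$ by $\iota y$ exchanges $\varphi$ and $\psi$.

The variety $N$ is integral and $q|_N\neq0$, so $\varphi$ and $\psi$ are injective as maps of sheaves on $N$. We define the \emph{spinor sheaf} $F_y$ by
\begin{equation}\label{res}
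0\to S^-\otimes\oh_N(-H)\xrightarrow{\ \varphi\ }S^+\otimes\oh_N\to F_y\to0.
\end{equation}
It is annihilated by $q$, so it is a sheaf on $X_V$, and we regard it as a sheaf on $X$. By the formula for $\det\varphi$, its support is all of $X_V$. The sequence $0\to\cok\psi\to\cok(\varphi\psi)\to\cok\varphi\to0$ reads
\begin{equation}\label{swap}
0\to F_{\iota y}(-H)\to S^+\otimes\oh_{X_V}\to F_y\to0.
\end{equation}

\begin{lemma}\label{coh}
On $X$ we have
\begin{enumerate}
\item $\RHom(\oh_X,F_y)=S^+[0]$.
\item $F_y\in\langle\cU^\vee,\oh_X(H),\cU^\vee(H)\rangle^\perp$.
\item $\Hom(F_y,\oh_X)=\Ext^1(F_y,\oh_X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\dim V\in\{4,5\}$. By Bott's theorem on $\Gr(2,V)$, the bundles $\oh(-kH)$ for $1\leq k\leq n-1$ and $\cU(-kH)$ for $0\leq k\leq n-1$ are acyclic. On the hyperplane section $N$ it follows that $H^\bullet(\oh_N)=\CC[0]$, and that
\[\oh_N(-kH)\quad(1\leq k\leq n-2),\qquad\cU|_N(-kH)\quad(0\leq k\leq n-2)\]
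are acyclic. Now (1) and (2) follow from \eqref{res}. By Serre duality, (3) says that $H^4$ and $H^3$ of $F_y(-2H)$ vanish. For $n=4$ this holds because $X_V$ is a surface. For $n=5$ the sheaf $F_y(-2H)$ is acyclic by \eqref{res}.
\end{proof}

\begin{lemma}\label{schur}
The sheaves $F_y$, for $y\in\tB_i$, are simple and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Let $f\colon F_y\to F_{y'}$ be an isomorphism, and use primes for the data of $y'$. Then $X_V$ and $X_{V'}$ have the same support. If $V\neq V'$, this support is a surface inside the plane $\Gr(2,V\cap V')$, which is impossible since $X$ contains no plane. So $V=V'$.

By Lemma~\ref{coh}(1), $f$ lifts to an isomorphism of the resolutions \eqref{res}. It is given by invertible constant matrices $\beta=H^0(f)$ and $\alpha$ with $\beta\varphi=\varphi'\alpha$. This is an identity of matrices of linear forms on $W_V$, because $H^0(\oh_N(H))=W_V^\vee$. Taking determinants shows that $[q]=[q']$, so we may assume $q=q'$. Multiplying the identity by $\psi'$ on the left and by $\psi$ on the right, and cancelling $q$, gives $\psi'\beta=\alpha\psi$. Therefore
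\[\beta\,\varphi(w_1)\psi(w_2)=\varphi'(w_1)\psi'(w_2)\,\beta\qquad\text{for all }w_1,w_2\in W_V.\]
So $\beta$ is an isomorphism of modules over the even Clifford algebra. Hence the rulings agree and $y=y'$.

By Schur's lemma $\beta$ is then a scalar, and so is $f$. Thus every automorphism of $F_y$ is a scalar. The same follows for any endomorphism $g$, since $g-t\cdot\mathrm{id}$ is invertible for general $t\in\CC$.
\end{proof}

\section{Projection objects of spinor sheaves}\label{s:projection}

For $y\in\tB_i$ define a sheaf $E_y$ on $X$ by
\begin{equation}\label{defE}
0\to E_y\to S^+\otimes\oh_X\to F_y\to0.
\end{equation}
By Lemma~\ref{coh}(1) and (2), we have $E_y[1]\cong\bL_{\oh_X}(F_y)\cong\bL(F_y)\cong\pr(F_y)$. In particular $E_y\in\Ku(X)$.

\begin{proposition}\label{proj}
For $y\in\tB_i$ the following hold.
\begin{enumerate}
\item The class of $E_y[1]$ is $\Lambda_i$.
\item The sheaves $E_y$ are simple and pairwise non-isomorphic.
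\item $\Phi(E_y)\cong E_{\iota y}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): It suffices to find the rank and $c_1$. If $i=1$, then $F_y$ is supported in codimension two, so $E_y$ has rank $2$ and $c_1=0$. Let $i=2$, so that $X_V=X$. By \eqref{res}, the sheaves $F_y$ and $F_{\iota y}$ have the same Hilbert polynomial. As $\operatorname{Pic}(X)=\ZZ H$, they have the same rank and $c_1$, and by \eqref{swap} these are $4$ and $2H$. Hence $E_y$ has rank $4$ and $c_1=-2H$.

(2): The map on morphisms induced by $\pr$ is the composition
\[\Hom(F_y,F_{y'})\longrightarrow\Hom(F_y,E_{y'}[1])\cong\Hom(E_y[1],E_{y'}[1])\]
of the connecting map of \eqref{defE} and the adjunction isomorphism. The connecting map is bijective by Lemma~\ref{coh}(3). So $\pr$ is fully faithful on the sheaves $F_y$, and we apply Lemma~\ref{schur}.

(3): Let $I\subset\oh_X$ be the ideal of $X_V$. Comparing \eqref{swap} with \eqref{defE} and twisting by $H$, we get
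\[0\to S^+\otimes I(H)\to E_y(H)\to F_{\iota y}\to0.\]
If $i=2$, then $I=0$. If $i=1$, then $X_V$ is the zero scheme of a regular section of $\cU^\vee$, with Koszul resolution $0\to\oh_X\to\cU^\vee\to I(H)\to0$. In both cases $\bL(I(H))=0$, so $\Phi(E_y)\cong\bL(F_{\iota y})[-1]\cong E_{\iota y}$.
\end{proof}

\section{Bridgeland moduli spaces and the two double EPW sextics}\label{s:moduli}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $i$. Put $\cM=\cM_\sigma(\Ku(X),\Lambda_i)$, and let $\tY$ be $\tY_{A^\perp}$ for $i=1$ and $\tY_A$ for $i=2$. By Section~\ref{s:stability}, $\cM$ is a projective hyperk\"ahler fourfold of Picard rank one. By Proposition~\ref{proj} and Lemma~\ref{stab}, the objects $E_y[1]$ are $\sigma$-stable of class $\Lambda_i$. They all have the same phase, since sheaves have no negative extensions, and we use this phase to define $\cM$. We obtain an injective map
\[p\colon\tB_i\to\cM,\qquad y\mapsto E_y[1].\]

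This map is a morphism. Indeed, \'etale locally on $\tB_i$ the form $q$ and the linear forms $x_j,z_j$ can be chosen to vary algebraically. Then $\varphi$ is a map of vector bundles on the flat family of the varieties $N_V$, and it is injective on each fibre. So the $F_y$ form a flat family, and by \eqref{defE} so do the $E_y$. The resulting local morphisms to $\cM$ agree with $p$ on closed points. They glue because $\tB_i$ is reduced.

An injective morphism between irreducible complex varieties of the same dimension is birational. So $p$ is a birational map $\tY\dashrightarrow\cM$ between smooth projective varieties with trivial canonical bundle, and it is therefore an isomorphism in codimension one. An ample line bundle on $\tY$ then corresponds to a line bundle on $\cM$ with the same section ring. The latter bundle is big, hence ample, since $\cM$ has Picard rank one. Taking $\operatorname{Proj}$ of the section ring extends $p$ to an isomorphism $\tY\cong\cM$. This proves (1) and (2).

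By Proposition~\ref{invol}, $\Phi$ is an involutive auto-equivalence. By Proposition~\ref{proj}(3) it fixes $\Lambda_i$ and permutes the objects $E_y[1]$. It preserves the conditions in Lemma~\ref{stab}, so it permutes all the points of $\cM$. Being a composition of a twist, mutations and a shift, it is of Fourier--Mukai type and acts on families. Thus it induces an involution of the variety $\cM\cong\tY$. By Proposition~\ref{proj}(3), this involution agrees with $\iota$ on the dense open subset $\tB_i$, hence everywhere. This proves (3).
\end{proof}

\begin{remark}
The involution used in \cite{GLZ} is the contravariant functor $T=\bL_{\oh_X}\circ\mathbb{D}$, where $\mathbb{D}$ is the derived dual on $X$. For $i=1$ it acts on our sheaves as $\Phi$ does. Indeed, $K_N=-3H$ and $K_X=-2H$, so Grothendieck duality applied to \eqref{res} shows that $\mathbb{D}(F_y)[2]$ is the cokernel of $\varphi^t\colon\oh_N(-H)^{\oplus2}\to\oh_N^{\oplus2}$. The transpose of a $2\times2$ matrix is conjugate to its adjugate by a constant matrix, and the adjugate of $\varphi$ is a scalar multiple of $\psi$. Hence $\mathbb{D}(F_y)\cong F_{\iota y}[-2]$, and dualizing \eqref{defE} gives $T(E_y)\cong\bL_{\oh_X}(\mathbb{D}(F_y))[1]\cong E_{\iota y}$.
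\end{remark}

\begin{thebibliography}{BLMS23}

\bibitem[Add11]{Add11} N.~Addington, \emph{Spinor sheaves on singular quadrics}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem[BB17]{BB17} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017).

\bibitem[BEH87]{BEH87} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, \emph{Cohen--Macaulay modules on quadrics}, in Lecture Notes in Math. \textbf{1273}, Springer, 1987.

\bibitem[BLMS23]{BLMS} A.~Bayer, M.~Lahoz, E.~Macr\`i and P.~Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem[BP23]{BP23} A.~Bayer and A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, J. Reine Angew. Math. \textbf{800} (2023).

\bibitem[Che54]{Che54} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

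\bibitem[DK18]{DK18} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

\bibitem[DK20a]{DK20a} O.~Debarre and A.~Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, Math. Ann. \textbf{378} (2020).

\bibitem[DK20b]{DK20b} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: intermediate Jacobians}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art.~19.

\bibitem[DK24]{DK24} O.~Debarre and A.~Kuznetsov, \emph{Quadrics on Gushel--Mukai varieties}, arXiv:2409.03528.

\bibitem[GLZ22]{GLZ} H.~Guo, Z.~Liu and S.~Zhang, \emph{Conics on Gushel--Mukai fourfolds, EPW sextics and Bridgeland moduli spaces}, arXiv:2203.05442.

\bibitem[IM11]{IM11} A.~Iliev and L.~Manivel, \emph{Fano manifolds of degree ten and EPW sextics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

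\bibitem[KP18]{KP18} A.~Kuznetsov and A.~Perry, \emph{Derived categories of Gushel--Mukai varieties}, Compos. Math. \textbf{154} (2018).

\bibitem[KP23]{KP23} A.~Kuznetsov and A.~Perry, \emph{Categorical cones and quadratic homological projective duality}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem[Kuz19]{Kuz19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019).

\bibitem[LB26]{LB26} L.~Li Bassi, \emph{The categorical Hilbert square and the two double EPW sextics of a Gushel--Mukai fourfold}, arXiv:2612.00526.

\bibitem[Muk84]{Muk84} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984).

\bibitem[O'G08]{OG08} K.~O'Grady, \emph{Dual double EPW-sextics and their periods}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem[O'G13]{OG13} K.~O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. \textbf{62} (2013).

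\bibitem[Ott88]{Ott88} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. \textbf{307} (1988).

\bibitem[Per19]{Per19} L.~Pertusi, \emph{On the double EPW sextic associated to a Gushel--Mukai fourfold}, J. Lond. Math. Soc. \textbf{100} (2019).

\bibitem[PPZ22]{PPZ22} A.~Perry, L.~Pertusi and X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. \textbf{26} (2022).

\end{thebibliography}

\end{document}
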